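\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\begin{document}

\title{{\large A POLYLOGARITHMIC ERROR TERM FOR ACYCLIC EDGE COLORINGS OF GRAPHS WITH SMALL CODEGREES}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{abstract}
The acyclic chromatic index $a'(G)$ is the least number of colors in a proper edge coloring of $G$ in which every cycle receives at least three colors. A long-standing conjecture asserts that $a'(G)\le\Delta+2$, where $\Delta$ is the maximum degree. We prove that
$a'(G)\le \Delta+O(\lambda\ln^{40}n)$
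for every $n$-vertex graph in which any two vertices have at most $\lambda$ common neighbors. In particular, the conjecture holds up to a polylogarithmic additive term for all graphs without $4$-cycles. For these graphs the previous bound was $(3+o(1))\Delta$. We also show that $a'(G)=\Delta$ if one vertex has degree at least $\lambda\ln^{40}n$ larger than all the others. As a consequence, the random graph $G(n,p)$ has $a'=\Delta$ with high probability for average degrees from $\ln^{90}n$ up to $n^{2/3}/\ln^{30}n$.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. A proper edge coloring of a graph $G$ is {\em acyclic} if any two color classes together form a forest. The {\em acyclic chromatic index} $a'(G)$ is the minimum number of colors in such a coloring. It is at least the maximum degree $\Delta=\Delta(G)$. The central problem about this parameter is due to Fiam\v{c}\'{\i}k \cite{F78} and to Alon, Sudakov and Zaks \cite{ASZ01}.

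\begin{conjecture}\label{con}
Every graph $G$ satisfies $a'(G)\le\Delta+2$.
\end{conjecture}

The first linear bound, $64\Delta$, was found by Alon, McDiarmid and Reed \cite{AMR91}. It was lowered to $16\Delta$ by Molloy and Reed \cite{MR98} and to $4\Delta-4$ by Esperet and Parreau \cite{EP13}. Kirousis, Livieratos and Singh \cite{KLS26} recently reached $3.142(\Delta-1)+1$.

Small additive errors are known for planar graphs. Wang, Shu and Wang \cite{WSW} proved that these satisfy $a'(G)\le\Delta+7$. Shu and Lin \cite{SL23} obtained $\Delta+5$, and Cranston \cite{C19} showed that $\Delta$ colors suffice when $\Delta$ is very large. These proofs rely on vertices of small degree, and so they do not apply to regular graphs of large degree.

The results closest to ours assume that short cycles are absent or rare. Conjecture \ref{con} holds when the girth is at least $c\Delta\log\Delta$ for a suitable constant $c$ \cite{ASZ01}. Ne\v{s}et\v{r}il and Wormald \cite{NW05} showed that $\Delta+1$ colors suffice for almost all $\Delta$-regular graphs when $\Delta$ is fixed. Cai, Perarnau, Reed and Watts \cite{CPRW} proved $a'(G)\le(1+\eps)\Delta+O_\eps(1)$ for graphs of girth at least $g(\eps)$. Bernshteyn \cite{B16} proved $a'(G)\le(3+o(1))\Delta$ for graphs that exclude a fixed bipartite subgraph, such as the $4$-cycle.

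In this paper we obtain a polylogarithmic error without assuming large girth or vertices of small degree. Say that $G$ has {\em codegree at most $\lambda$} if any two distinct vertices have at most $\lambda$ common neighbors. For such a graph on $n$ vertices we prove (Theorem \ref{general}) that
$$a'(G)\le\Delta+O(\lambda\ln^{40}n).$$
Graphs without $4$-cycles are the case $\lambda=1$. For example, the bound gives $\Delta+O(\ln^{40}\Delta)$ colors for a $C_4$-free graph whose order is polynomial in $\Delta$. It gives $(1+o(1))\Delta$ colors whenever $\lambda\ln^{40}n=o(\Delta)$. We derive it from an exact result (Theorem \ref{exact}), which also verifies Conjecture \ref{con} for random graphs of polynomially large degree (Corollary \ref{random}).

We do not prove Conjecture \ref{con} in full. Our error term depends on $n$, and it gives nothing new if $\Delta/\lambda\le\ln^{40}n$. This excludes the complete graphs, for which the conjecture is tied to Kotzig's perfect $1$-factorization conjecture; see \cite{ASZ01,CS26}. We have not tried to optimize the exponent $40$.

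The color classes are built one at a time by the random greedy matching process. We run it until almost no vertex is left uncovered, and then delete edges to break the bichromatic cycles. The difficulty is that these cycles can be very long, so the probability of a given cycle cannot be estimated accurately edge by edge. We therefore contract the bichromatic paths as they form, and we show that a bound on the number of short alternating paths survives repeated contraction. Several ingredients are standard. Breaking cycles by uncoloring a few edges goes back to \cite{ASZ01}, and a semi-random construction of acyclic colorings appears in \cite{CPRW}. We also use the differential equation method \cite{W99}, upper tail bounds from high moments as in \cite{JOR04}, and a counting argument of Rosenfeld \cite{R20}.

We now fix the notation. The integer $n$ is sufficiently large, $L=\ln n$, and all constants implied by $O(\cdot)$ are absolute. Given $\lambda\ge2$, put
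$$k=\lceil4L\rceil,\quad f=L^4,\quad \eta=L^{-4},\quad \eps=L^{-8},\quad \rho=L^{-10},$$
$$K=\lambda L^{28},\qquad d_0=\lambda L^{38}.$$
Let $H$ be a graph, and let $N$ be a matching on $V(H)$ that shares no edge with $H$. For distinct vertices $x,y$, consider the paths from $x$ to $y$ whose edges lie alternately in $H$ and in $N$. Let $p^N_j(x,y)$ count those with $j$ edges of $H$ and $j-1$ edges of $N$. Let $q^N_j(x,y)$ count those with $j$ edges of $N$ and $j-1$ edges of $H$.

We use Freedman's inequality in continuous time \cite[Appendix B]{SW86}. If a martingale $Y$ starts at $0$, has jumps of size at most $b$, and has predictable quadratic variation at most $V$, then
$$\Prob(\sup|Y|\ge a)\le2\exp\big(-a^2/(2V+2ab)\big).$$

\section{A matching lemma}

The following lemma produces one color class. In its application, $H$ is the uncolored graph and $\mathcal N$ is the family of earlier color classes.

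\begin{lemma}\label{matching}
Let $d$ and $\Delta_0$ be integers with $d_0\le d\le2\Delta_0\le2n$, and put $\gamma=\lambda L^4/\Delta_0^2$. Let $H$ have at most $n$ vertices, maximum degree at most $d$ and codegree at most $\lambda$. Let $\mathcal N$ be a family of at most $\Delta_0$ matchings on $V(H)$, each sharing no edge with $H$. Suppose that the following hold for all distinct vertices $x,y$.

\smallskip
{\bf (P$_1$)}\ $p_j^N(x,y)\le\gamma d^j+f^j$ for all $N\in\mathcal N$ and $1\le j\le k$.

\smallskip
{\bf (P$_2$)}\ $\sum_{N\in\mathcal N}\sum_{j=2}^kq_j^N(x,y)/d^{j-1}\le\lambda L^5/d$.

\smallskip
\noindent Then there is a random matching $M$ of $H$ with the following properties.

\smallskip
{\bf (a)}\ $M\cup N$ is always a forest, for every $N\in\mathcal N$.

{\bf (b)}\ $\Prob(e\in M)\ge(1-\eps)/d$ for every $e\in E(H)$.

{\bf (c)}\ $\Prob(F\subseteq M)\le((1+\eps)/d)^{|F|}$ for every $F\subseteq E(H)$ with $|F|\le L^9$.

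{\bf (d)}\ Each vertex $v$ is missed by $M$ with probability at most $\big(K+2(d-d_H(v))\big)/d$.
\end{lemma}

\proof We first make the graph regular. Choose a prime $P\in[d,2d]$. The incidence graph $\Pi$ of the points and the non-vertical lines of $\mathbb F_P^2$ is bipartite, $P$-regular and $C_4$-free. In particular, it splits into $P$ perfect matchings. Define $\Gamma$ on $V(H)\times V(\Pi)$ by placing a copy of $H$ on each set $V(H)\times\{w\}$, and $d-d_H(v)$ of these matchings on each set $\{v\}\times V(\Pi)$. Then $\Gamma$ is $d$-regular and has at most $n^4$ vertices. Its codegree is at most $\lambda$, since $\lambda\ge2$. We identify $H$ with one of its copies, which is an induced subgraph of $\Gamma$.

We grow a matching $W(t)$ of $\Gamma$ in continuous time, starting from $W(0)=\emptyset$. Let $U(t)$ be the set of uncovered vertices, and put $D=D(t)=de^{-t}$. At time $t$, each edge inside $U(t)$ is added to the matching at rate $1/D(t)$. Put
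$$t_i=i\ln(1/\eta),\qquad D_i=D(t_i)=\eta^id.$$
We stop at time $t_I$, where $I$ is the largest integer with $D_I\ge\lambda L^{23}$. Then $I\le L$, $t_I\le2L$ and $D_I\le\lambda L^{27}$.

For $v\in U(t)$, let $A(v)$ be the set of its uncovered neighbors and let $X_v=|A(v)|$. The process is {\em regular} at time $t$ if $|X_v/D-1|\le\rho/2$ for all $v\in U(t)$.

\begin{claim}\label{regular}
With probability at least $1-n^{-20}$, the process is regular throughout $[0,t_I]$.
\end{claim}

\proof For an uncovered vertex $v$, put
$$g_v=\frac{X_v}D-1,\qquad h_v=\frac1D\sum_{u\in A(v)}g_u.$$
Both are $0$ at time $0$. We show that $|g_v|\le\bar g$ and $|h_v|\le\bar h$, where
$$\bar h=\frac{\lambda L^3(1+t)}D,\qquad \bar g=2\bar h+\frac{2L}{\sqrt D}.$$
On $[0,t_I]$ we have $\bar h\le3L^{-19}$ and $\bar g\le\rho/2$. Moreover, $\bar g^2$ and $\bar g\bar h$ are both $O(\lambda L^2/D)$.

Stop the process when one of these bounds first fails. Fix $v$, and freeze $g_v$ and $h_v$ at their last values when $v$ is covered. Thus only edges avoiding $v$ change them.

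Each $u\in A(v)$ is covered by such an edge at rate $(X_u-1)/D$. Hence $X_v$ has drift $-X_v-Dh_v+O(1)$, and $g_v$ has drift $-h_v+O(1/D)$.

Next consider $D^2h_v=\sum_{u\in A(v)}(X_u-D)$. The possible loss of the term of $u$ contributes $-Dg_u(1+g_u)+O(1)$ to its drift. The changes in $X_u-D$ that leave $u$ uncovered contribute $-Dg_u-Dh_u+O(1)$. After summing over $u$ and dividing by $D^2$, the terms linear in $g_u$ cancel against the derivative of $D^{-2}$. So $h_v$ has drift
$$-\frac1D\sum_{u\in A(v)}(h_u+g_u^2)+O(1/D).$$
Its absolute value is at most $\bar h+O(\lambda L^2/D)$. Now $\int_0^t\bar h=\bar h(t)-\lambda L^3/D(t)$. Therefore the accumulated drifts of $g_v$ and $h_v$ are at most
\begin{equation}\label{drift}
\bar h\qquad\mbox{and}\qquad\bar h-\frac{\lambda L^3}D+O\Big(\frac{\lambda L^2}D\Big),
\end{equation}
respectively, in absolute value.

It remains to bound the martingale parts. That of $g_v$ has jumps $O(1/D)$ and predictable quadratic variation $O(1/D)$. For an uncovered vertex $a\ne v$, let $c(a)$ be the number of uncovered common neighbors of $a$ and $v$, increased by $\bar gD$ if $a\in A(v)$. Adding an edge $ab$ changes $D^2h_v$ by at most $c(a)+c(b)$. The codegree bound gives
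$$\sum_ac(a)^2=O(\bar g^2D^3+\lambda D^2)=O(\lambda L^2D^2).$$
Each vertex is covered at rate at most $2$. So the martingale part of $h_v$ has jumps $O(1/D)$ and predictable quadratic variation $O(\lambda L^2/D^2)$.

Apply Freedman's inequality up to each of the times $\min\{1,t_I\}$, $\min\{2,t_I\},\ldots$, and note that $D$ changes by a factor of at most $e$ between consecutive ones. With probability $1-e^{-\Omega(L^2)}$, the two martingales stay within $L/\sqrt D$ and $\lambda L^3/(2D)$, respectively. By (\ref{drift}), the bounds for $v$ then hold strictly. A union bound over $v$ proves the claim. \qed

\begin{claim}\label{spread}
Let $0\le t<t'\le t_I$ and $\theta=e^{-(t'-t)}$, and condition on the history up to time $t$. Let $F$ be a matching in $\Gamma[U(t)]$, let $Z\subseteq U(t)\setminus V(F)$, and suppose that $r=2|F|+|Z|\le L^{10}$. The probability that the process is regular on $[t,t']$, that $F\subseteq W(t')$ and that $Z\subseteq U(t')$ is at most
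$$e^{\rho r(t'-t)}\Big(\frac{1-\theta}{D(t)}\Big)^{|F|}\theta^{|Z|}.$$
\end{claim}

\proof Prescribe the time $\tau_e$ at which each $e\in F$ is added. At time $\tau$, let $S(\tau)$ consist of $Z$ and the ends of the edges $e$ with $\tau_e>\tau$. Apart from the prescribed additions, no edge meeting $S(\tau)$ may be added. While the process is regular, such edges are added at total rate at least
$$(1-\rho/2)|S(\tau)|-|S(\tau)|^2/D\ge(1-\rho)|S(\tau)|.$$
So the density of the prescribed event is at most
$$e^{\rho r(t'-t)}\,\theta^{|Z|}\prod_{e\in F}\frac{e^{-2(\tau_e-t)}}{D(\tau_e)}.$$
Since $D(\tau_e)=D(t)e^{-(\tau_e-t)}$, integrating over the $\tau_e$ gives the claim. \qed

\medskip

Fix $N\in\mathcal N$. A {\em link} at time $t$ is a component of $W(t)\cup N$ that is a path with at least one edge and with both ends in $U(t)$. A {\em $j$-path} at time $t$ is a path that consists alternately of $j$ edges of $\Gamma[U(t)]$ and $j-1$ links. A {\em $j$-cycle} is a cycle that consists alternately of $j$ such edges and $j$ links. All links lie in $V(H)$, and the links at time $0$ are the edges of $N$.

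Let $p_{i,j}(x,y)$ be the number of $j$-paths from $x$ to $y$ at time $t_i$. Put
$$J=\lceil L^6\rceil,\qquad B=kJ,\qquad \gamma_i=(1+3/L)^i\,\gamma\,\eta^{-i}.$$
For $i\le I$ we have
\begin{equation}\label{gamma}
n^{-2}\le\gamma_i\le e^3\gamma d/D_i\le1/D_i.
\end{equation}
We will maintain the following statement, for all $N\in\mathcal N$ and all $x,y\in V(H)$.

\medskip
{\bf (Q$_i$)}\ $p_{i,j}(x,y)\le\gamma_iD_i^j+f^j$ for $1\le j\le k$.
\medskip

Statement (Q$_0$) is (P$_1$). Suppose that (Q$_i$) holds and that the process is regular at time $t_i$. For $b>k$, we can count $b$-paths by choosing the first $b-k$ edges freely and then a $k$-path. With $\kappa=(1+\rho)^B=1+O(L^{-3})$, this gives
\begin{equation}\label{longer}
\frac{p_{i,b}(x,y)}{D_i^b}\le\kappa\Big(\gamma_i+\Big(\frac f{D_i}\Big)^a\Big)\qquad\mbox{whenever }1\le a\le k\mbox{ and }a\le b\le B.
\end{equation}

We call the interval $[t_i,t_{i+1}]$ {\em phase $i$}. It is {\em good} if three conditions hold:
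\begin{itemize}
\item the process is regular during the phase;
\item for no $N$ is there a $J$-path at time $t_i$ whose $J$ edges of $\Gamma[U(t_i)]$ are all added during the phase;
\item (Q$_{i+1}$) holds.
\end{itemize}

\begin{claim}\label{good}
With probability at least $1-n^{-10}$, all phases are good.
\end{claim}

\proof Condition on a history up to time $t_i$ in which all earlier phases are good. Write $D=D_i$ and $D'=D_{i+1}=\eta D$. By Claim \ref{regular}, it suffices to consider outcomes that are regular during phase $i$.

For each $N$ there are at most $n^4((1+\rho)D)^J$ $J$-paths. By Claim \ref{spread}, the probability that one of them is added entirely is at most $n^4e^{-\eta J/2}\le n^{-50}$. Let $\mathcal E$ be the event that the phase is regular and that this happens for no $N$.

Fix $N$, $x$, $y$ and $j\le k$, and let $X=p_{i+1,j}(x,y)/D'^j$. We estimate $\Ex[X^m1_{\mathcal E}]$ for $m=\lceil100L^2\rceil$.

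Call the links at time $t_{i+1}$ {\em new links}. A new link consists alternately of $b+1$ links of time $t_i$ and $b$ edges added during the phase, for some $b\ge0$. On $\mathcal E$ we have $b<J$. Give a potential new link with this value of $b$ the {\em weight}
$$\eta^2\Big(\frac{1-\eta}D\Big)^b.$$

Expand $X^m$ as a sum over $m$-tuples of potential $j$-paths from $x$ to $y$. We need only keep tuples in which any two new links are equal or vertex-disjoint. Such a tuple involves at most $2Bm\le L^{10}$ vertices of $U(t_i)$. Apply Claim \ref{spread}, taking $F$ to be the set of added edges in these links and $Z$ the set of their ends. The probability of the tuple is then at most $(1+O(L^{-2}))^m$ times the product of the weights of its distinct new links.

We sum over the paths of the tuple one at a time. Suppose that some of them have been fixed. Call their new links {\em known}; counted with an orientation, there are at most $s=2mk$ of these. Each of the $j$ edges of the next path that lie outside its new links contributes $1/D'$. A known link contributes $1$, and any other link contributes its weight.

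The known links cut the next path into {\em runs}. Each run consists of $a\ge1$ edges and $a-1$ links that are not known. Fix $a$ and the ends $u,w$ of a run. If its links contain $b_1,\ldots,b_{a-1}$ added edges, then the run is an $(a+\sum b_l)$-path at time $t_i$. By (\ref{longer}), the total contribution of these runs is at most
$$
\frac{\eta^{2(a-1)}}{D'^a}\sum_{0\le b_1,\ldots,b_{a-1}<J}\Big(\frac{1-\eta}D\Big)^{\sum b_l}p_{i,a+\sum b_l}(u,w)
\le\frac\kappa\eta\Big(\gamma_i+\Big(\frac fD\Big)^a\Big).
$$
Here we used $\sum_{b\ge0}(1-\eta)^b=1/\eta$. For $a=1$ we have the direct bound $1/D'$. So in all cases the contribution is at most $R_a=\kappa\gamma_i/\eta+\phi_a$, where
$$\phi_1=1/D',\qquad\phi_a=\kappa\eta^{a-1}(f/D')^a\quad(a\ge2).$$
Hence the next path contributes at most
\begin{equation}\label{runs}
\sum_{r\ge1}\ \sum_{a_1+\cdots+a_r=j}s^{r-1}R_{a_1}\cdots R_{a_r}.
\end{equation}

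Expand each $R_a$ into its two summands. By (\ref{gamma}) we have $s\sum_{a\le k}R_a=O(sk/D')\le L^{-3}$. Consider the terms of (\ref{runs}) that contain a factor $\kappa\gamma_i/\eta$. Select one such factor, and note that the length of its run is determined by the lengths of the others. These terms therefore sum to at most
$$\frac{\kappa\gamma_i}\eta\sum_{r\ge1}rL^{-3(r-1)}=(1+O(L^{-3}))\frac{\gamma_i}\eta.$$
For the remaining terms, put $\psi_a=s\phi_a(D'/f)^a$. Then $\sum_a\psi_a=O(s/f+s\eta)=O(1/L)$. So these terms sum to at most
$$\frac1s\Big(\frac f{D'}\Big)^j\sum_{r\ge1}\Big(\sum_a\psi_a\Big)^r\le\frac12\Big(\frac f{D'}\Big)^j.$$

Altogether,
$$\Ex[X^m1_{\mathcal E}]\le\bigg(\Big(1+\frac1L\Big)\Big(\frac{\gamma_i}\eta+\frac12\Big(\frac f{D'}\Big)^j\Big)\bigg)^m.$$
By Markov's inequality, the probability that $\mathcal E$ holds and $X>\gamma_{i+1}+(f/D')^j$ is at most $(1+1/L)^{-m}\le n^{-50}$. A union bound over $i,N,x,y,j$, together with Claim \ref{regular}, completes the proof. \qed

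\medskip

We now define $M$. If some phase is not good, let $M=\emptyset$.

Otherwise, consider a cycle $C$ of $W(t_I)\cup N$ with $N\in\mathcal N$. Let $j_i$ be the number of its edges in $W(t_I)\setminus W(t_i)$, so that $j_0\ge2$ and $j_I=0$. If $j_i>0$, then $C$ is a $j_i$-cycle at time $t_i$. We mark edges of $C$ as follows.
\begin{itemize}
\item If $j_0\le k$, mark all $j_0$ edges of $C$ in $W(t_I)$.
\item If $j_0>k$, take the largest $i$ with $j_i>k$, and mark the $j_i$ edges of $C$ in $W(t_I)\setminus W(t_i)$.
\end{itemize}
In the second case $j_i\le B$. Indeed, since phase $i$ is good, we have $j_i<J$ if $j_{i+1}=0$, and $j_i\le j_{i+1}J\le kJ$ otherwise.

Do this for all $C$ and $N$, and let $M$ be the set of unmarked edges of $W(t_I)\cap E(H)$. Then (a) holds.

\begin{claim}\label{marked}
Each edge $e=xy$ of $H$ is marked with probability at most $\lambda L^{13}/d^2$.
\end{claim}

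\proof By Claim \ref{spread}, a given $j$-cycle at time $t_i$ with $j\le B$ is completed in a regular process with conditional probability at most $2/D_i^j$. By (P$_2$), the cycles with $j_0\le k$ therefore mark $e$ with probability at most $2\lambda L^5/d^2$.

Now fix $N$ and $i$. By Claim \ref{spread}, the probability that the earlier phases are good and $x,y\in U(t_i)$ is at most $2(D_i/d)^2$. Let $k<j\le B$. Removing $e$ and the two links next to it turns a $j$-cycle through $e$ into a $(j-1)$-path between two determined vertices. We have $(f/D_i)^k\le2^{-k}\le\gamma_i$. So (\ref{longer}) shows that there are at most $4\gamma_iD_i^{j-1}$ such cycles.

Summing over $N$, $i$ and $j$, and using (\ref{gamma}), the cycles with $j_0>k$ mark $e$ with probability at most
$$\Delta_0\sum_{i<I}2\Big(\frac{D_i}d\Big)^2B\,\frac{8\gamma_i}{D_i}=O\Big(\frac{\Delta_0LB\gamma}d\Big)=O\Big(\frac{\lambda L^{12}}{d^2}\Big).$$
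This proves the claim. \qed

\medskip

Property (c) follows from Claim \ref{spread} applied to $[0,t_I]$.

For (d), there are four ways for $M$ to miss $v$:
\begin{itemize}
\item some phase is not good;
\item $v\in U(t_I)$;
\item $v$ is covered by an edge outside $H$;
\item $v$ is covered by a marked edge.
\end{itemize}
By Claims \ref{spread}--\ref{marked}, their total probability is at most
$$n^{-10}+\frac{2D_I}d+\frac{2(d-d_H(v))}d+\frac{\lambda L^{13}}d.$$
This proves (d).

Finally, let $e\in E(H)$. While the process is regular, edges meeting $e$ are added at total rate at most $2(1+\rho)$. So both ends of $e$ are uncovered at time $t$ with probability at least $e^{-2(1+\rho)t}-n^{-20}$. Hence
$$\Prob(e\in W(t_I))\ge\int_0^{t_I}\frac{e^{-2(1+\rho)t}-n^{-20}}{D(t)}\,dt\ge\frac{1-6\rho L}d.$$
Together with Claims \ref{good} and \ref{marked}, this gives (b). \qed

\section{Acyclic chromatic indices}

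Repeated use of Lemma \ref{matching} will leave an uncolored graph of small degree. We color it by the next lemma, whose proof follows Rosenfeld's counting method \cite{R20}.

\begin{lemma}\label{finish}
Let $H$ have maximum degree at most $D$, and let $\mathcal N$ be a family of matchings on $V(H)$, each sharing no edge with $H$. Suppose that for every $j\ge2$, each edge of $H$ lies on at most $D^{j-1}$ cycles that alternate between $j$ edges of $H$ and $j$ edges of a single member of $\mathcal N$. If every edge of $H$ has a list of at least $7D$ colors, then $H$ has an acyclic edge coloring from these lists in which each color class forms a forest with each member of $\mathcal N$.
\end{lemma}

\proof For $F\subseteq E(H)$, let $\omega(F)$ be the number of colorings of $F$ with the required properties, so that $\omega(\emptyset)=1$. We show by induction on $|F|$ that $\omega(F)\ge2D\,\omega(F-e)$ for all $e\in F$.

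There are at least $7D\,\omega(F-e)$ ways to extend a valid coloring of $F-e$ to $e$. At most $2D\,\omega(F-e)$ of these are improper.

Suppose that an extension makes a given cycle of $H$ of length $2j$ through $e$ bichromatic. Remove the colors from $e$ and from $2j-3$ further edges of this cycle, keeping two adjacent edges colored. What remains is a valid coloring, and it determines the extension. By induction there are at most $\omega(F-e)/(2D)^{2j-3}$ such extensions. There are at most $D^{2j-2}$ choices for the cycle.

Similarly, suppose that an extension gives one color to all $j$ edges of $H$ on a given cycle through $e$ that alternates with a member of $\mathcal N$. Then it is determined by a valid coloring with $e$ and $j-2$ further edges removed. So there are at most $\omega(F-e)/(2D)^{j-2}$ such extensions.

It follows that
$$\frac{\omega(F)}{\omega(F-e)}\ge7D-2D-\sum_{j\ge2}\frac{D^{2j-2}}{(2D)^{2j-3}}-\sum_{j\ge2}\frac{D^{j-1}}{(2D)^{j-2}}\ge2D.$$
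In particular, $\omega(E(H))>0$. \qed

\begin{theorem}\label{exact}
Let $n$ be sufficiently large and let $\lambda\ge1$. Let $G$ be an $n$-vertex graph with maximum degree $\Delta$ and codegree at most $\lambda$. If all vertices but one have degree at most $\Delta-\lambda\ln^{40}n$, then $a'(G)=\Delta$.
\end{theorem}

\proof Let $z$ be the vertex of degree $\Delta$, and let $\Delta_0=\Delta(G-z)$. Replace $\lambda$ by $\max\{\lambda,2\}$. We then still have $\Delta\ge\Delta_0+\lambda L^{40}/2$.

For a neighbor $x$ of $z$, let $S(x)$ consist of $x$ and its neighbors in $G-z$. By the codegree condition, every vertex lies in at most $\lambda+1$ of the sets $S(x)$.

Define a sequence of target degrees by
$$\sigma_1=\Delta_0+K+1,\qquad d_c=\lceil\sigma_c\rceil,\qquad\sigma_{c+1}=\sigma_c-1+10K/d_c.$$
Let $T\ge0$ be the least integer with $\sigma_{T+1}<d_0$. We first color most of $G-z$ in $T$ steps. If $T=0$, there is nothing to do in this part, so assume for now that $T\ge1$.

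Each step decreases $\sigma_c$ by at least $1/2$ and at most $1$. Hence $\sum_{c\le T}1/d_c\le3L$, and so $\sigma_c\le\Delta_0+K+2-c+30KL$. Since $\sigma_{T+1}\ge d_0-1$, we obtain
$$T\le\Delta_0,\qquad d_c\le2\Delta_0,\qquad d_c\le\Delta-c+1\qquad(c\le T+1).$$

At the start of step $c$ we have disjoint matchings $M_1,\ldots,M_{c-1}$ of $G-z$ and distinct neighbors $x_1,\ldots,x_{c-1}$ of $z$. Let $H_c$ be the graph obtained from $G-z$ by removing these matchings. Call $c\le T+1$ {\em admissible} if $\Delta(H_c)\le\sigma_c$ and (P$_1$), (P$_2$) hold for $H=H_c$, $d=d_c$ and $\mathcal N=\{M_1,\ldots,M_{c-1}\}$.

If $c$ is not admissible, we halt. If $c\le T$ is admissible, we sample a matching $M$ from Lemma \ref{matching}. Independently, we choose $x_c$ uniformly among the $\Delta-c+1$ unused neighbors of $z$. Then $M_c$ is obtained from $M$ by removing all edges that meet $S(x_c)$.

A given edge meets $S(x_c)$ with probability at most $2(\lambda+1)/d_c$. So, conditionally on the earlier steps, $M_c$ satisfies (a) and (c) of Lemma \ref{matching}. It satisfies (b) with $2\eps$ in place of $\eps$, and (d) with $2K$ in place of $K$. We show that with positive probability we never halt.

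\begin{claim}\label{degree}
The probability that we reach some $c\le T+1$ with $\Delta(H_c)>\sigma_c$ is $o(1)$.
\end{claim}

\proof Fix $v$ and put $\delta_c=\sigma_c-d_{H_c}(v)$. Then $\delta_1>K$. In step $c$, this quantity increases by $10K/d_c$ if $M_c$ covers $v$, and by $10K/d_c-1$ otherwise.

Call step $c$ a {\em miss} if it is carried out, $\delta_c\le K$, and $M_c$ does not cover $v$. By (d), a miss has conditional probability at most $5K/d_c$. Let $Y$ be the number of misses in a given interval of steps, and let $\mu$ be the sum of $5K/d_c$ over this interval. Then $\Ex e^Y\le e^{(e-1)\mu}$, so $\Prob(Y\ge2\mu+10L)\le n^{-10}$. With probability $1-o(1)$, we therefore have $Y<2\mu+10L$ for every vertex and every interval.

On this event, consider a maximal interval of indices with $\delta_c\le K$. At its start we have $\delta_c>K-1$. Throughout it, $\delta_c>K-1-10L>0$. \qed

\begin{claim}\label{labels}
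Let $c\le T+1$. Take at most $L^3$ distinct edges of $G-z$, and prescribe for each of them either that it lies in $H_c$, or that it lies in a specified $M_{c'}$ with $c'<c$. Put $\zeta=1+1/k$. The probability that we reach $c$ and all prescriptions hold is at most the product of $\zeta d_c/\Delta_0$ over the edges of the first kind and $\zeta/\Delta_0$ over the edges of the second kind.
\end{claim}

\proof Consider a step with $d=d_{c'}$. Let $F$ be the set of prescribed edges that must be taken in this step, and let $F'$ be the set of those that must remain uncolored after it.

If $F=\emptyset$, then (b), (c) and the Bonferroni inequality show that no edge of $F'$ is taken with conditional probability at most $e^{-(1-3\eps)|F'|/d}$. If $F\ne\emptyset$, we use (c) and the fact that $|F'|/d=o(\eps)$. In both cases, the step agrees with the prescriptions with conditional probability at most
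$$\Big(\frac{1+2\eps}d\Big)^{|F|}e^{-(1-3\eps)|F'|/d}.$$
Moreover, $\ln(\sigma_l/\sigma_{l+1})\le(1+\eps)/d_l$. Therefore
$$\exp\Big(-(1-3\eps)\sum_{l<c'}\frac1{d_l}\Big)\le\Big(\frac{\sigma_{c'}}{\sigma_1}\Big)^{1-4\eps}\le(1+O(\eps L))\frac{d_{c'}}{\Delta_0}\qquad(c'\le c).$$
Multiplying over the steps proves the claim, since $\eps L=o(1/k)$. \qed

\begin{claim}\label{paths}
The probability that we reach some $c\le T+1$ for which {\rm(P$_1$)} or {\rm(P$_2$)} fails is $o(1)$.
\end{claim}

\proof Fix $c,x,y$ and write $d=d_c$. Let $X$ be either $p_j^N(x,y)/d^j$, for fixed $j\le k$ and a fixed earlier color, or the left side of (P$_2$). Set $X=0$ if we do not reach $c$. In both cases $X$ is a weighted count of alternating paths in $G-z$, with a factor $1/d$ for each edge of $H_c$.

Let $m_0=\lceil20L\rceil$. Expand $X^{m_0}$ as a sum over tuples of paths with consistent prescriptions, apply Claim \ref{labels}, and sum over the paths one at a time. An edge that has not appeared in an earlier path contributes $\zeta/\Delta_0$. An edge that has appeared contributes $1/d$ if it is prescribed to lie in $H_c$, and $1$ otherwise.

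Call $x$, $y$ and the vertices of the earlier paths {\em known}. There are at most $s_0=O(L^2)$ of them. Fix the color of the next path, and cut this path at its known vertices. Starting from a given known vertex and summing over the other end, we get the following bounds for one piece.

\smallskip
$\bullet$\ A {\em long} piece has $l\ge2$ edges, and none of them has appeared before. Any two vertices are joined by at most $\lambda\Delta_0^{l-2}$ paths of length $l$. So the long pieces contribute at most
$$\alpha=2ks_0\zeta^{2k}\lambda/\Delta_0^2=O(\lambda L^3/\Delta_0^2).$$

$\bullet$\ The pieces consisting of one edge of $H_c$ contribute at most $\beta=4s_0/d$.

$\bullet$\ The pieces consisting of one colored edge contribute at most $\nu=\zeta s_0/\Delta_0$ if the color has not appeared before. Otherwise they contribute at most $1+\nu\le2$, since each color class is a matching.
\smallskip

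Two pieces of the last kind are never consecutive. Let $r$ denote the number of pieces of the first two kinds. Then the paths with at least one long piece contribute at most
$$\sum_{r\ge1}3^{r+1}r\,\alpha(\alpha+\beta)^{r-1}=O(\alpha).$$

For (P$_1$), the paths without a long piece contribute at most $(2\beta)^j$. The total $O(\alpha)+(2\beta)^j$ is less than $e^{-1}(\gamma+(f/d)^j)$.

For (P$_2$), the paths without a long piece have $j\ge2$ colored edges and $j-1$ edges of $H_c$. They contribute $O(\beta)$ for each of the at most $m_0$ colors that have appeared before, and $O(\nu^2)$ for each other color. Summing over at most $\Delta_0$ colors, the total is
$$O(\Delta_0\alpha+m_0\beta+\Delta_0\nu^2)=O(\lambda L^4/d).$$
This is less than $e^{-1}\lambda L^5/d$.

In both cases, Markov's inequality shows that $X$ exceeds the required bound with probability at most $e^{-m_0}\le n^{-20}$. A union bound completes the proof. \qed

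\medskip

By Claims \ref{degree} and \ref{paths}, we may fix an outcome in which $T+1$ is admissible. If $T=0$, this is automatic. The graph $H=H_{T+1}$ has maximum degree less than $d_0$. By (a), any two of $M_1,\ldots,M_T$ form a forest.

We check the hypothesis of Lemma \ref{finish} for $H$, with $D=2d_0$ and $\mathcal N=\{M_1,\ldots,M_T\}$. For $j\le k$, the bound on the number of alternating cycles through an edge follows from (P$_2$). For $j>k$, such a cycle is determined by its color and $j-2$ further edges of $H$, chosen successively. So there are at most $Td_0^{j-2}\le(2d_0)^{j-1}$ of them.

Take $\lceil8D\rceil$ new colors. Since $T+\lceil8D\rceil\le\Delta$, we can assign to each new color $c$ its own unused neighbor $x_c$ of $z$. Forbid the color $c$ on all edges that meet $S(x_c)$. Each edge loses at most $2(\lambda+1)\le D$ colors, so Lemma \ref{finish} applies. We obtain an acyclic edge coloring of $G-z$ in which, for every color $c$, no edge of color $c$ meets $S(x_c)$.

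Finally, give each edge $zx_c$ the color $c$, and give each remaining edge at $z$ a color of its own. The result is a proper coloring with exactly $\Delta$ colors.

A bichromatic cycle would have to pass through $z$, and it cannot contain a color that is used only once. So it would begin $zx_cw$ for some color $c$ and some $w\in S(x_c)\setminus\{x_c\}$. It would then continue from $w$ along an edge of color $c$. The only edge of that color meeting $S(x_c)$ is $zx_c$, which is a contradiction. \qed

\begin{theorem}\label{general}
There is an absolute constant $C$ such that every graph $G$ with $n\ge3$ vertices, maximum degree $\Delta$ and codegree at most $\lambda$, where $\lambda\ge1$, satisfies
$$a'(G)\le\Delta+C\lambda\ln^{40}n.$$
In particular, $a'(G)\le\Delta+C\ln^{40}n$ if $G$ has no $4$-cycle.
\end{theorem}

\proof We may assume that $\lambda\le n$. By increasing $C$, we may also assume that $n$ is large. Add to $G$ a disjoint star with $\Delta+\lceil\lambda\ln^{40}(n^2)\rceil$ edges, and then add isolated vertices until there are $n^2$ vertices. The new graph still has codegree at most $\lambda$. Apply Theorem \ref{exact} to it, and restrict the coloring to $G$. \qed

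\begin{corollary}\label{random}
If $\ln^{90}n\le np\le n^{2/3}/\ln^{30}n$, then the binomial random graph $G=G(n,p)$ satisfies $a'(G)=\Delta(G)$ with probability tending to $1$.
\end{corollary}

\proof By the Chernoff bound, with probability tending to $1$ the codegree is at most some $\lambda=O(np^2+\ln n)$. A theorem of Bollob\'as on the largest degrees of a random graph \cite[Theorem 3.15]{Bol} implies the following in this range of $p$: with probability tending to $1$, the largest and the second largest degree differ by at least $\sqrt{np}/\ln n$. The assumptions on $p$ give $\lambda\ln^{40}n=o(\sqrt{np}/\ln n)$. So Theorem \ref{exact} applies. \qed

\end{document}
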